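\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Test}{C^\infty_{c,\sigma}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness for the density patch problem]
{A Short Proof of Uniqueness for the Density Patch Problem with $L^2(\R^2)$ Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 76D03, 76D05}
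\keywords{Inhomogeneous Navier--Stokes equations; density patch; vacuum; uniqueness; log-Lipschitz regularity.}

\begin{document}

\begin{abstract}
Violini recently proved that the two-dimensional inhomogeneous Navier--Stokes system has at most one immediately strong solution when the initial density is the indicator function of a bounded Lipschitz domain and the initial velocity lies in $L^2(\R^2)$.

We give a short proof, valid for every nonzero, bounded, compactly supported density. It consists of one energy estimate, in $\dot H^{-1}$, for the difference of the Lagrangian velocities, and it uses no information on the shape of the fluid region.

We also obtain the accompanying log-Lipschitz estimate directly from the time-weighted energy bounds, without decomposing the initial velocity.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the motion of a bounded mass of viscous incompressible fluid in a planar vacuum, which is the setting of Lions' density patch problem \cite[p.~34]{Lions}. The density $\rho\ge0$, the velocity $u$ and the pressure $P$ solve
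\begin{equation}\label{eq:INS}
\left\{
\begin{aligned}
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P&=\Delta u,\\
\partial_t\rho+\Div(\rho u)&=0,\\
\Div u&=0
\end{aligned}
\right.
\end{equation}
on $\R_+\times\R^2$. We consider initial data such that
\begin{equation}\label{eq:data}
0\le\rho_0\in L^\infty(\R^2),\qquad \rho_0\not\equiv0,\qquad \supp\rho_0\text{ is compact},\qquad u_0\in L^2_\sigma(\R^2).
\end{equation}
The subscript $\sigma$ means divergence-free. A patch is the special case $\rho_0=\mathbf 1_D$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. A \emph{Leray--Hopf solution} is a pair $(\rho,u)$ with $0\le\rho\in L^\infty$, $\sqrt\rho\,u\in L^\infty_tL^2_x$ and $\nabla u\in L^2_tL^2_x$ which satisfies the energy inequality and solves \eqref{eq:INS} in the sense of distributions. In particular, for $\chi\in C_c^\infty(\R^2)$, $\psi\in\Test(\R^2)$ and almost every $t>0$,
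\begin{align}
\int\rho(t)\chi\dd x&=\int\rho_0\chi\dd x+\int_0^t\!\!\int\rho u\cdot\nabla\chi\dd x\dd s,\label{eq:mass}\\
\int(\rho u)(t)\cdot\psi\dd x&=\int\rho_0u_0\cdot\psi\dd x+\int_0^t\!\!\int(\rho u\otimes u-\nabla u):\nabla\psi\dd x\dd s.\label{eq:momentum}
\end{align}

Such solutions were constructed by Lions \cite{Lions}. When the density is bounded away from zero, uniqueness for $L^2$ velocities is due to Hao, Shao, Wei and Zhang \cite{HSWZ1} and \v{S}kondri\'c \cite{Skondric}; Wang \cite{Wang} treats bounded domains under the same lower bound. With vacuum, uniqueness was first known for $H^1$ velocities \cite{DM,PT,HSWZ2}. For Lipschitz patches, \v{S}kondri\'c and Violini \cite{SV} reached $u_0\in\dot B^0_{2,1}$, and Violini \cite{Violini} then reached $u_0\in L^2$.

The last two results hold in the following class. Let $\dot u:=\partial_tu+(u\cdot\nabla)u$, which is required to be a locally integrable function, and set
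\begin{align*}
A_0(t)&:=\|\sqrt\rho\,u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\dd s,\\
A_1(t)&:=t\|\nabla u(t)\|_2^2+\int_0^ts\,\|(\nabla^2u,\nabla P,\sqrt\rho\,\dot u)\|_2^2\dd s,\\
A_2(t)&:=t^2\|(\sqrt\rho\,\dot u,\nabla^2u)(t)\|_2^2+\int_0^ts^2\|\nabla\dot u\|_2^2\dd s,\\
A_3(t)&:=t^3\|\nabla\dot u(t)\|_2^2+\int_0^ts^3\|\nabla^2\dot u\|_2^2\dd s.
\end{align*}

\begin{definition}[\cite{SV,Violini}]\label{def:strong}
A Leray--Hopf solution is \emph{immediately strong} if $A_0,\dots,A_3$ are bounded on $(0,\infty)$.
\end{definition}

Our main purpose is to give a short proof of the following statement.

\begin{maintheorem}\label{thm:A}
Two immediately strong solutions of \eqref{eq:INS} with the same initial data \eqref{eq:data} coincide.
\end{maintheorem}

When $\rho_0=\mathbf 1_D$ and $D$ is a bounded Lipschitz domain, this is the uniqueness theorem of \cite{Violini}, and a solution exists by \cite{SV}. Here $D$ may be any bounded set of positive measure, and the density need not be constant on it. We do not discuss existence for these more general data.

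The second theorem of \cite{Violini} carries the log-Lipschitz estimate of Chemin and Lerner \cite{CL} over to \eqref{eq:INS}. It also has a direct proof.

\begin{maintheorem}\label{thm:B}
Let $(\rho,u)$ be either
\begin{enumerate}[label=\roman*)]
\item the Leray--Hopf solution with data $0<c\le\rho_0\in L^\infty(\R^2)$ and $u_0\in L^2_\sigma(\R^2)$, or
\item an immediately strong solution with data \eqref{eq:data}.
\end{enumerate}
For each $\eta\in(0,\frac12)$ there is $\gamma\in L^1_\loc([0,\infty))$ such that, for almost every $t>0$,
\begin{equation}\label{eq:loglip}
|u(t,x)-u(t,y)|\le\gamma(t)\,|x-y|\,\bigl(1-\log|x-y|\bigr)^{1-\eta}\qquad\text{whenever }0<|x-y|\le1.
\end{equation}
\end{maintheorem}

In \cite{Violini} the last factor is written with $-\log|x-y|$. The two forms are equivalent for $|x-y|\le\frac12$. The added $1$ is needed near $|x-y|=1$, since without it the estimate would force $u(t)$ to be constant.

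\subsection{Strategy of the proof}

The proof of uniqueness in \cite{Violini} estimates $\|\sqrt{\rho_1}(u_1-u_2)\|_2$. This calls for $L^4$ bounds on $u_1-u_2$ over sets carried by non-Lipschitz flows. They are derived from a parabolic displacement bound, from functional inequalities near the patch and from a distortion estimate for composed flows. They are then combined with a dual transport problem, a weighted Hardy inequality and an approximation by more regular solutions.

None of these ingredients is needed if one works one derivative lower. Consider the model problem $\rho_0\partial_tw+\nabla Q=\Delta w$, $\Div w=0$, with zero initial data. The field $\phi:=-\int_0^tw\dd s$ satisfies $\int\nabla\phi:\nabla\psi=\int\rho_0w\cdot\psi$ for divergence-free $\psi$. Taking $\psi=w$ gives
\[
\frac12\ddt\|\nabla\phi\|_2^2+\|\sqrt{\rho_0}\,w\|_2^2=0.
\]
The degenerate norm has become the dissipation, while the energy is a norm on the whole plane.

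For \eqref{eq:INS} we do the same with the difference $\delta v$ of the two velocities of a given fluid particle. We let $E(t)$ be the squared $\dot H^{-1}$ norm of the solenoidal part of the corresponding momentum, plus $\int_0^t\|\sqrt{\rho_0}\,\delta v\|_2^2\dd s$. The error terms involve only sup-norms of the individual solutions, and we find
\[
E'(t)\le\Bigl(\frac1{2t}+g(t)\log\frac{eT}t\Bigr)E(t),\qquad E(t)\le Ct\log\frac{eT}{t},
\]
with $g\in L^1(0,T)$. The second bound beats the singularity in the first, so $E\equiv0$. Since a logarithmic loss is affordable, the sup-norms can be estimated on a fixed ball. This is why the shape of the patch plays no role.

The individual ideas have precedents. Hoff \cite{Hoff} compared the velocities of corresponding particles in $L^2_{t,x}$ for compressible flows; see \cite{PV} for recent work on uniqueness in that setting. For \eqref{eq:INS} with $H^1$ data, \cite{PT,HSWZ2} estimate $\sqrt{\rho_1}(u_1-u_2)$ in $L^2_{t,x}$ through a backward parabolic problem, and \cite{HSWZ2} closes with a logarithmic Gr\"onwall argument. These are the closest arguments known to us. The role of the weighted norm $\|\sqrt t\,\nabla u\|_{L^2_tL^\infty_x}$ was discovered in \cite{HSWZ1}. Energy estimates one derivative below the natural level appear, for instance, in \cite{LTX}. The use of maximal functions to compare two flows comes from \cite{CDL,HMMM}, and our last step is a variant of Yudovich's argument \cite{Yudovich}. What we add is the $\dot H^{-1}$ identity for the Lagrangian difference, which requires no dual problem.

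For Theorem~\ref{thm:B}, we use the Lipschitz bound on $u(t)$ at distances below $\sqrt t$ and Morrey's inequality at larger distances. This replaces the atomic decomposition in \cite{Violini}.

\section{Preliminary estimates and structural properties}

In this section $(\rho,u)$ is an immediately strong solution with data \eqref{eq:data}, and $T>0$ is fixed. Constants $C$ may depend on the solutions and on $T$, but not on $t\in(0,T]$. We put
\[
L(t):=\log\frac{eT}{t},\qquad
g(t):=1+\|\nabla u\|_2^2+t\|(\nabla^2u,\sqrt\rho\,\dot u)\|_2^2+t^2\|\nabla\dot u\|_2^2+t^3\|\nabla^2\dot u\|_2^2 .
\]
All we need from Definition~\ref{def:strong} is that
\begin{equation}\label{eq:bounds}
g\in L^1(0,T),\qquad \|\sqrt\rho\,u(t)\|_2+\sqrt t\,\|\nabla u(t)\|_2+t\|\nabla^2u(t)\|_2\le C.
\end{equation}
We also write $\dd\mu:=\rho_0\dd x$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$.

Apart from the classical Sobolev and Calder\'on--Zygmund inequalities, the proof of Theorem~\ref{thm:A} uses two standard facts.
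\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} \cite[Sections II and III]{DL} Let $b\in L^1(0,T;W^{1,1}_\loc(\R^2))$ be divergence-free, with $b/(1+|x|)\in L^1(0,T;L^\infty)$. Then there are maps $X(t,\cdot)$ preserving Lebesgue measure such that $X(t,x)=x+\int_0^tb(s,X(s,x))\dd s$ for almost every $x$ and all $t\in[0,T]$. The only bounded solution of $\partial_t\rho+\Div(\rho b)=0$ with datum $\rho_0$ is given by $\rho(t)\dd x=X(t,\cdot)_\#\mu$.
\item\label{F2} \cite{Hajlasz} The Hardy--Littlewood maximal operator $M$ is bounded on $L^2(\R^2)$, and every $\psi\in C_c^\infty(\R^2)$ satisfies
\[
|\psi(x)-\psi(y)|\le C|x-y|\bigl(M|\nabla\psi|(x)+M|\nabla\psi|(y)\bigr)\qquad\text{for all }x,y\in\R^2.
\]
\end{enumerate}

\subsection{A logarithmic estimate}

The first lemma is the Brezis--Gallou\"et inequality \cite{BG}, with the density fixing the additive constant. Similar bounds are used in \cite{HSWZ2}.

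\begin{lemma}\label{lem:log}
For every ball $B$ there is $C_B$ such that, for almost every $t\in(0,T)$ and all $f\in H^2_\loc(\R^2)$,
\begin{equation}\label{eq:log}
\|f\|_{L^\infty(B)}^2\le C_B\,L(t)\bigl(\|\sqrt{\rho(t)}\,f\|_2^2+\|\nabla f\|_2^2+t\|\nabla^2f\|_2^2\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:sup}
\|u(t)\|_{L^\infty(B)}^2+t^2\|\dot u(t)\|_{L^\infty(B)}^2\le C_B\,L(t)g(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\int\rho_0>0$. In the plane there are cutoffs $\chi\in C_c^\infty(\R^2;[0,1])$, equal to $1$ on $\supp\rho_0$, with $\|\nabla\chi\|_2$ arbitrarily small. For a suitable one, \eqref{eq:mass} gives
\[
\int\rho(t)\chi\dd x\ge m-CT\|\nabla\chi\|_2\ge m/2 .
\]
Let $B'$ be an open ball containing $\overline B$ and $\supp\chi$, and let $\bar f$ be the mean of $f$ on $B'$. Then $\sqrt{m/2}\,|\bar f|\le\|\sqrt\rho f\|_2+C\|f-\bar f\|_{L^2(B')}$, so by Poincar\'e's inequality
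\[
\|f\|_{H^1(B')}\le C_B\bigl(\|\sqrt\rho f\|_2+\|\nabla f\|_2\bigr).
\]
Let $h:=\zeta f$, where $\zeta\in C_c^\infty(B')$ equals $1$ on $B$. By Cauchy--Schwarz in Fourier variables,
\[
\|h\|_\infty^2\le C\bigl(\|h\|_{H^1}^2+t\|\nabla^2h\|_2^2\bigr)\int_{\R^2}\frac{\dd\xi}{1+|\xi|^2+t|\xi|^4}.
\]
The integral is at most $\pi\bigl(1+\log(1+1/t)\bigr)\le CL(t)$, which proves \eqref{eq:log}. Choosing $f=u(t)$ and $f=t\dot u(t)$ gives \eqref{eq:sup}.
\end{proof}

\subsection{Lagrangian formulation}

By \eqref{eq:bounds}, $\|\nabla u\|_4\le C\|\nabla u\|_2^{1/2}\|\nabla^2u\|_2^{1/2}\le Ct^{-3/4}$. Hence Morrey's inequality and \eqref{eq:sup} give
\[
|u(t,x)|\le C\sqrt{L(t)g(t)}+Ct^{-3/4}|x|^{1/2}.
\]
Both coefficients are integrable on $(0,T)$, so \ref{F1} provides a flow $X$ with $\rho(t)\dd x=X(t,\cdot)_\#\mu$. By the same bound and Gr\"onwall's lemma, there is a ball $B$ such that
\begin{equation}\label{eq:ball}
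X(t,x)\in B\qquad\text{for all }t\in[0,T]\text{ and $\mu$-almost every }x.
\end{equation}
The velocity and the acceleration of the particle labelled $x$ are
\[
v(t,x):=u(t,X(t,x)),\qquad a(t,x):=\dot u(t,X(t,x)).
\]
Note that $\|v(t)\|_\mu=\|\sqrt\rho\,u(t)\|_2\le C$, and that $\|f(X(t))\|_\mu\le C\|f\|_{L^2(B)}$ for every $f$.

\begin{lemma}\label{lem:lagr}
We have $v\in H^1(\tau,T;L^2(\mu))$ for every $\tau\in(0,T)$, and $\partial_tv=a$. Moreover, for almost every $t$ and all $\psi\in\Test$,
\begin{equation}\label{eq:newton}
\int a\cdot\psi(X)\dd\mu=-\int\nabla u:\nabla\psi\dd x,
\end{equation}
and $\int v(t)\cdot\psi(X(t))\dd\mu\to\int u_0\cdot\psi\dd\mu$ as $t\to0$.
\end{lemma}

\begin{proof}
On $Q:=(\tau,T)\times B$, Lemma~\ref{lem:log} and \eqref{eq:bounds} show that $u$ is bounded and that $\dot u,\nabla u\in L^2(Q)$. Thus $u\in H^1(Q)$. For $f$ smooth on $\overline Q$ we have $\partial_t[f(t,X)]=(\partial_tf+u\cdot\nabla f)(t,X)$. Composition with $X$ is bounded from $L^2(Q)$ to $L^2(\tau,T;L^2(\mu))$, so this identity extends by density to $f=u$.

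It follows that $\int\rho u\cdot\psi\dd x=\int v\cdot\psi(X)\dd\mu$ has time derivative $\int a\cdot\psi(X)\dd\mu+\int\rho u\otimes u:\nabla\psi\dd x$. Comparing with \eqref{eq:momentum} gives the last two claims. The exceptional set of times can be chosen independent of $\psi$, by separability.
\end{proof}

\begin{lemma}\label{lem:lip}
For almost every $t\in(0,T)$ we have $t\|\nabla u(t)\|_\infty^2\le CL(t)g(t)$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:newton} says that $\Delta u=\mathbb P(\rho\dot u)$, where $\mathbb P$ is the Leray projector. The Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give
\[
\|\nabla u\|_\infty^3\le C\|\nabla u\|_2\|\nabla^2u\|_4^2\le C\|\nabla u\|_2\|\rho\dot u\|_4^2\le C\|\nabla u\|_2\|\rho\dot u\|_2\|\rho\dot u\|_\infty .
\]
Since $\rho(t)$ vanishes outside $B$, \eqref{eq:sup} bounds the right-hand side by $Ct^{-3/2}g^{3/2}L^{1/2}$. As $L\ge1$, the claim follows.
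\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be immediately strong solutions with the same data \eqref{eq:data}, and fix $T>0$. Let $X_i,v_i,a_i,g_i$ be the associated objects from Section~2, and let $B$ satisfy \eqref{eq:ball} for both flows. Set
\[
\delta u:=u_1-u_2,\qquad \delta X:=X_1-X_2,\qquad \delta v:=v_1-v_2,\qquad g:=g_1+g_2,\qquad \Lambda:=Lg.
\]
Then $\delta X(t)=\int_0^t\delta v\dd s$, and so
\begin{equation}\label{eq:crude}
\|\delta v(t)\|_\mu+t^{-1}\|\delta X(t)\|_\mu\le C.
\end{equation}
By \eqref{eq:sup} and Lemma~\ref{lem:lip},
\begin{equation}\label{eq:Lambda}
\|v_1\|_{L^\infty(\mu)}+t\|a_2\|_{L^\infty(\mu)}+\sqrt t\,\|\nabla u_2\|_\infty\le C\sqrt\Lambda .
\end{equation}

Let $\HH$ be the separable Hilbert space of divergence-free fields $\psi\in H^1_\loc(\R^2)$ with $\nabla\psi\in L^2$, taken modulo constants, with scalar product $\langle\phi,\psi\rangle:=\int\nabla\phi:\nabla\psi\dd x$. The subspace $\Test$ is dense. Indeed, if $\psi$ is orthogonal to it, then $\curl\psi$ is harmonic and in $L^2$, hence zero, and the same argument then applies to $\nabla\psi$.

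\subsection*{Step 1. The equation for the difference}
For $\psi\in\Test$ and $t\in(0,T]$ define
\[
\ell_t(\psi):=\int\delta v(t)\cdot\psi(X_1(t))\dd\mu .
\]
We can write
\[
\ell_t(\psi)=\int v_1\cdot\psi(X_1)\dd\mu-\int v_2\cdot\psi(X_2)\dd\mu+\int v_2\cdot\bigl(\psi(X_2)-\psi(X_1)\bigr)\dd\mu .
\]
As $t\to0$, the first two integrals have the same limit by Lemma~\ref{lem:lagr}, and the third is $O(t)$ by \eqref{eq:crude}. Hence $\ell_t(\psi)\to0$. Next, we differentiate the definition of $\ell_t(\psi)$ and use \eqref{eq:newton} for each solution. This gives
\begin{equation}\label{eq:ell}
\ddt\ell_t(\psi)=-\langle\delta u,\psi\rangle+\int\delta v\cdot\bigl(\nabla\psi(X_1)\,v_1\bigr)\dd\mu+\int a_2\cdot\bigl(\psi(X_2)-\psi(X_1)\bigr)\dd\mu .
\end{equation}
We have $\|\nabla\psi(X_1)\|_\mu\le C\|\psi\|_\HH$, and by \ref{F2}
\[
\int|\psi(X_2)-\psi(X_1)|\dd\mu\le C\|\delta X\|_\mu\sum_{i=1,2}\bigl\|(M|\nabla\psi|)(X_i)\bigr\|_\mu\le C\|\delta X\|_\mu\|\psi\|_\HH .
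\]
By \eqref{eq:Lambda} and the Riesz theorem, the sum of the two integrals in \eqref{eq:ell} therefore equals $\langle R(t),\psi\rangle$ for a unique $R(t)\in\HH$, and
\begin{equation}\label{eq:R}
\|R\|_\HH\le C\sqrt\Lambda\,\bigl(\|\delta v\|_\mu+t^{-1}\|\delta X\|_\mu\bigr).
\end{equation}
The map $t\mapsto R(t)$ is weakly measurable, hence measurable. By \eqref{eq:crude}, $\|R\|_\HH+\|\delta u\|_\HH\le C\sqrt\Lambda$, which is integrable on $(0,T)$. We may thus define an absolutely continuous curve in $\HH$ by
\[
\phi(t):=\int_0^t(R-\delta u)\dd s.
\]
It satisfies
\begin{equation}\label{eq:small}
\|\phi(t)\|_\HH^2\le C\int_0^tL\dd s\int_0^tg\dd s\le CtL(t).
\end{equation}
Integrating \eqref{eq:ell} from $0$, we obtain for all $t\in(0,T]$ and $\psi\in\Test$
\begin{equation}\label{eq:riesz}
\langle\phi(t),\psi\rangle=\int\delta v(t)\cdot\psi(X_1(t))\dd\mu .
\end{equation}

\subsection*{Step 2. Admissible test fields}
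We claim that \eqref{eq:riesz} holds for all $\psi\in\HH$. Given $k\in\R^2$, choose $\psi\in\Test$ equal to $k$ near the origin, and let $\psi_n:=\psi(\cdot/n)$. This sequence is bounded in $\HH$, and on any fixed ball it equals $k$ for large $n$. So $\psi_n\rightharpoonup0$ in $\HH$, and \eqref{eq:riesz} yields $k\cdot\int\delta v\dd\mu=0$.

The right-hand side of \eqref{eq:riesz} is therefore unchanged when a constant is added to $\psi$. By \eqref{eq:ball} and Poincar\'e's inequality on $B$, it is a continuous functional on $\HH$. The claim follows by density.

\subsection*{Step 3. The energy estimate}
We have $\frac12\ddt\|\phi\|_\HH^2=\langle\phi,R\rangle-\langle\phi,\delta u\rangle$. Since
\[
\delta u(X_1)=\delta v-\bigl(u_2(X_1)-u_2(X_2)\bigr),
\]
the choice $\psi=\delta u(t)$ in \eqref{eq:riesz} gives
\[
\langle\phi,\delta u\rangle\ge\|\delta v\|_\mu^2-\|\nabla u_2\|_\infty\|\delta X\|_\mu\|\delta v\|_\mu .
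\]
Now set
\[
E(t):=\|\phi(t)\|_\HH^2+\int_0^t\|\delta v\|_\mu^2\dd s .
\]
Then $\|\phi\|_\HH\le\sqrt E$ and, by Cauchy--Schwarz, $\|\delta X\|_\mu\le\sqrt{tE}$. Using \eqref{eq:Lambda}, \eqref{eq:R} and Young's inequality, we get
\[
\frac12\ddt\|\phi\|_\HH^2+\|\delta v\|_\mu^2
\le C\sqrt{\Lambda E}\,\|\delta v\|_\mu+C\sqrt{\frac\Lambda t}\,E
\le\frac12\|\delta v\|_\mu^2+\Bigl(\frac1{4t}+C\Lambda\Bigr)E .
\]
Hence, for some constant $C_0$ and almost every $t\in(0,T)$,
\begin{equation}\label{eq:ode}
E'(t)\le\Bigl(\frac1{2t}+C_0L(t)g(t)\Bigr)E(t).
\end{equation}

\subsection*{Step 4. Conclusion}
Choose $t_0\in(0,T]$ with $C_0\int_0^{t_0}g\dd t\le\frac14$. By \eqref{eq:crude} and \eqref{eq:small}, $E(s)\le CsL(s)$. Since $L$ is decreasing, Gr\"onwall's lemma applied to \eqref{eq:ode} gives, for $0<s<t\le t_0$,
\[
E(t)\le E(s)\Bigl(\frac ts\Bigr)^{1/2}e^{L(s)/4}\le Cs^{1/4}L(s).
\]
Letting $s\to0$, we find $E=0$ on $(0,t_0]$. The coefficient in \eqref{eq:ode} is integrable on $(t_0,T)$, so $E=0$ on $(0,T]$.

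Thus $\delta v=0$ and $X_1=X_2$ $\mu$-almost everywhere, whence $\rho_1=\rho_2$. Moreover $\phi=0$, and $R=0$ by \eqref{eq:R}, so $\delta u=R-\phi'=0$ in $\HH$. This means that $\delta u(t)$ is constant in space for almost every $t$. The constant is zero, because $\delta u(X_1)=\delta v=0$ $\mu$-almost everywhere and $\mu\ne0$. As $T$ was arbitrary, the proof is complete.\qed

\section{Proof of Theorem~\ref{thm:B}}

\subsection*{Step A. The weighted Lipschitz bound}
We first show that, for every $T>0$,
\begin{equation}\label{eq:HSWZ}
\int_0^Tt\|\nabla u(t)\|_\infty^2\dd t<\infty.
\end{equation}
In case i), \cite[Theorem 1.1]{HSWZ1} provides a solution with this property, and it is the only Leray--Hopf solution \cite{HSWZ1,Skondric}. In case ii), we must remove the logarithm from Lemma~\ref{lem:lip}. The inequality that does so is due to Hao, Shao, Wei and Zhang \cite{HSWZ2}, and we include a proof along their lines.

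Fix $t$. The field $\rho\dot u$ is bounded and compactly supported, and $\Delta u=\mathbb P(\rho\dot u)$. Hence $\nabla u=K*(\rho\dot u)$, where the Stokes kernel $K$ is smooth away from $0$ and homogeneous of degree $-1$. Let $K_r(z)$ be the mean of $K$ on $B_r(z)$. Then $|K-K_r|(z)$ is at most $C/|z|$ for $|z|\le2r$, and at most $Cr/|z|^2$ for $|z|>2r$. Comparing $\nabla u(x)$ with its mean on $B_r(x)$ and using Cauchy--Schwarz, we get
\[
|\nabla u(x)|\le\frac Cr\|\nabla u\|_2+C\|\rho\dot u\|_2+C\int_{B'}\frac{\rho|\dot u|}{|x-y|}\dd y,\qquad B':=B_{2r}(x).
\]
Let $\bar a$ be the mean of $\dot u$ on $B'$, and let $m':=\int_{B'}\rho$. Splitting at $|x-y|=\sqrt{m'}$ shows that $\int_{B'}\rho\,|x-y|^{-1}\dd y\le C\sqrt{m'}$. Also, $\sqrt{m'}\,|\bar a|\le\|\sqrt\rho\,\dot u\|_2+C\|\dot u-\bar a\|_{L^2(B')}$. By the H\"older and Sobolev--Poincar\'e inequalities,
\[
\int_{B'}\frac{\rho|\dot u|}{|x-y|}\dd y\le C\sqrt{m'}\,|\bar a|+C\sqrt r\,\|\dot u-\bar a\|_{L^4(B')}\le C\|\sqrt\rho\,\dot u\|_2+Cr\|\nabla\dot u\|_2 .
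\]
Taking $r=\sqrt t$ gives $t\|\nabla u\|_\infty^2\le Cg(t)$, and \eqref{eq:HSWZ} follows.

\subsection*{Step B. The modulus of continuity}
Let $G(t):=\|\nabla u\|_\infty+t^{-1/2}\|\nabla u\|_2$. By \eqref{eq:HSWZ} and the energy inequality, $\int_0^TtG^2\dd t<\infty$ for every $T$. For $t>1$ we simply take $\gamma:=G$.

Let now $t\le1$, and write $d:=|x-y|\le1$ and $\lambda(d):=1-\log d$. Since $\|\nabla u\|_4\le\|\nabla u\|_2^{1/2}\|\nabla u\|_\infty^{1/2}\le t^{1/4}G$, the Lipschitz bound and Morrey's inequality give
\[
|u(t,x)-u(t,y)|\le CG(t)\,d\,\min\bigl\{1,(\sqrt t/d)^{1/2}\bigr\}.
\]
The minimum is at most $2\bigl(\lambda(d)/\lambda(\sqrt t)\bigr)^{1-\eta}$. This is clear for $d\le\sqrt t$, and for $d>\sqrt t$ it follows from
\[
1\le\frac{\lambda(\sqrt t)}{\lambda(d)}\le1+\log\frac d{\sqrt t}\le2\Bigl(\frac d{\sqrt t}\Bigr)^{1/2}.
\]
So \eqref{eq:loglip} holds with $\gamma(t):=2CG(t)\lambda(\sqrt t)^{\eta-1}$. Finally,
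\[
\int_0^1\gamma\dd t\le2C\Bigl(\int_0^1tG^2\dd t\Bigr)^{1/2}\Bigl(\int_0^1\frac{\dd t}{t\,\lambda(\sqrt t)^{2-2\eta}}\Bigr)^{1/2}<\infty,
\]
because $2-2\eta>1$.\qed

\end{document}
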